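\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hol}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Weighted Bergman kernel, multiplier ideals and boundary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a plurisubharmonic function near the closure of a smoothly bounded pseudoconvex domain. We prove that the Bergman kernel with weight $t\psi$ has a growth exponent along every inner normal, for every $t\ge 0$ and without any assumption of finite type. At strongly pseudoconvex points we compute this exponent for all $t$, and we find the exact set of $t$ for which it is given by Chen's formula in terms of a directional Lelong number.
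\end{abstract}

\maketitle

\section{Introduction}

For an open set $D\subset\C^n$ and a plurisubharmonic (psh) function $\varphi$ on $D$, not identically $-\infty$ on any component, let $A^2(D,\varphi)$ be the space of $f\in\Hol(D)$ with $\int_D|f|^2e^{-\varphi}<\infty$. Its Bergman kernel on the diagonal is
$$
K_{D,\varphi}(z)=\sup\Big\{|f(z)|^2: f\in\Hol(D),\ \int_D|f|^2e^{-\varphi}\le 1\Big\}.
$$
Throughout, $\Omega$ is a bounded pseudoconvex domain, $\partial\Omega$ is at least $C^2$ near a point $\zeta\in\partial\Omega$, and $\psi$ is psh in a neighborhood of $\Omega\cup\{\zeta\}$. We choose unitary coordinates $z=(z_1,z')$ in which $\zeta=0$ and the inner normal consists of the points $p_r=(r,0')$, $r>0$. Our subject is the \emph{boundary exponent}
\begin{equation}\label{eq:beta}
\beta(t)=\lim_{r\to0}\frac{\log K_{\Omega,t\psi}(p_r)}{\log 1/r},\qquad t\ge0 .
\end{equation}
The directional Lelong number relevant here is
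$$
\tilde\nu=\lim_{r\to0}\frac{\sup_{\tilde B_r}\psi}{\log r},\qquad \tilde B_r=\{|z_1|\le r,\ |z'|\le\sqrt r\}.
$$
When $\Omega$ is the unit ball and $\psi$ is psh near its closure, Chen \cite{Chen} proved that
\begin{equation}\label{eq:Chen}
\beta(t)=n+1-t\tilde\nu
\end{equation}
for $t$ below a John--Nirenberg exponent $\tilde\e(\psi)>0$. Chen and Wang \cite{ChenWang} obtained an analogous formula on shrinking polydiscs, again for small $t$.

We shall remove the restriction on $t$, and then the restriction on the domain. Let $\I(\varphi)$ be the sheaf of holomorphic germs $f$ with $|f|^2e^{-\varphi}$ locally integrable. For $\varphi$ psh near $0$, its order along the first axis is
$$
d(\varphi)=\min\{\operatorname{ord}_0 f(\cdot,0'):f\in\I(\varphi)_0\}\in\{0,1,2,\dots,\infty\}.
$$
For each integer $N\ge1$ put
$$
\psi_N(s,w)=\psi(s^{2N},s^Nw)-2N\tilde\nu\log|s|,\qquad (s,w)\in\C\times\C^{n-1}.
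$$
Since $\sup_{\tilde B_r}\psi$ is convex in $\log r$, it is at most $\tilde\nu\log r+O(1)$. Hence $\psi_N$ is bounded above for $s$ small and $|w|<1$, and extends as a psh function across $s=0$. Note that $\psi_N(s,w)=\psi_1(s^N,w)$.

\begin{theorem}\label{th:Formula}
Suppose that $\zeta$ is strongly pseudoconvex. For every $t\ge0$ the limit \eqref{eq:beta} exists, and
$$
\beta(t)=n+1-t\tilde\nu-\kappa(t),\qquad \kappa(t):=\lim_{N\to\infty}\frac{d(t\psi_N)}{N}\in[0,\infty].
$$
Moreover, $d(t\psi_N)\le N\kappa(t)\le d(t\psi_N)+1$ for all $N$.
\end{theorem}

This gives the exact range of \eqref{eq:Chen}. Write $c(\varphi)$ for the supremum of all $t\ge0$ such that $e^{-t\varphi}$ is integrable near $0$, with $c(-\infty)=0$, and set $\tau=\inf_Nc(\psi_N)$.

\begin{theorem}\label{th:Range}
Suppose that $\zeta$ is strongly pseudoconvex. Then \eqref{eq:Chen} holds if and only if, for each $\e>0$, the function $|s|^{\e-2}e^{-t\psi_1}$ is integrable near $0$. In particular it holds for $t<\tau$ and fails for $t>\tau$. Furthermore:
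\begin{enumerate}
\item $\tau\ge1/\tilde\nu$. If $n\ge2$, equality occurs for each value of $\tilde\nu$.
\item If $n\ge2$ then $\tau\ge c(\psi_1(0,\cdot))$, with equality when $\psi=\log|F|$ for a holomorphic map $F$.
\end{enumerate}
\end{theorem}

On the ball Chen's theorem therefore amounts to the inequality $\tau\ge\tilde\e(\psi)$.

\begin{example}
Let $\Omega$ be a ball in $\C^2$.

(a) For $\psi=\log|z_1|$ we have $\psi_N=0$. Thus $\tau=\infty$, whereas $\tilde\e(\psi)\le2$.

(b) For $\psi=\log|z_2-z_1|$ we have $\tilde\nu=1/2$ and $\psi_N=\log|w-s^N|$. The ideal $\I(t\psi_N)$ is generated by $(w-s^N)^{\lfloor t/2\rfloor}$, so $\kappa(t)=\lfloor t/2\rfloor$.

(c) For $\psi=\log\max\{|z_1|,|z_2|\}$ we have $\psi_N=\log\max\{|s|^N,|w|\}$. The ideal $\I(t\psi_N)_0$ is monomial and contains $s^j$ exactly when $(j+1)/N+1>t/2$. So $\kappa(t)=\max\{t/2-1,0\}$.

Thus \eqref{eq:Chen} may hold or fail at $t=\tau$. The weights in (b) and (c) have the same directional Lelong numbers for all choices of coefficients, so these numbers do not determine $\beta(t)$.
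\end{example}

The existence of the exponent does not depend on strong pseudoconvexity.

\begin{theorem}\label{th:Existence}
Suppose that $\partial\Omega$ is $C^\infty$ near $\zeta$. For every $t\ge0$ the limit \eqref{eq:beta} exists. It is finite if $e^{-t\psi}$ is integrable near $p_r$ for all small $r>0$. Otherwise $K_{\Omega,t\psi}(p_r)=0$ for all small $r>0$.
\end{theorem}

One cannot replace $C^\infty$ by any $C^k$, nor assume $\psi$ to be psh only on $\Omega$; see the end of \S\,4.

For $t=0$ the growth of the kernel is known at strongly pseudoconvex points \cite{Hormander}, for domains of finite type which are convex or lie in $\C^2$ \cite{McNeal,Catlin}, at h-extendible points \cite{BSY}, and for certain model domains \cite{Kamimoto,ChenLee}. Logarithmic factors can occur \cite{Herbort83}. Growth exponents at more general points were studied in \cite{DH}. As far as we know, the existence of the limit at an arbitrary smooth boundary point is new even for $t=0$. We do not obtain a formula for its value at weakly pseudoconvex points.

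Theorem \ref{th:Formula} is proved by comparing $K_{\Omega,t\psi}$ with an interior kernel on a ramified cover, at a cost of about $r^{1/N}$. For Theorem \ref{th:Existence} we approximate the kernel, within a factor $r^\e$, by a function definable in an o-minimal structure. The main step is a semialgebraic description of the jets of holomorphic functions of moderate size. It combines Waelbroeck's functional calculus \cite{Waelbroeck} with Skoda's division theorem. The link between this calculus and $L^2$ estimates goes back to Cnop \cite{Cnop}.

\section{Proof of Theorems \ref{th:Formula} and \ref{th:Range}}

Both results come from a two-sided estimate. We use the convention $r^\infty=0$.

\begin{theorem}\label{th:Estimate}
Suppose that $\zeta$ is strongly pseudoconvex. Let $t\ge0$, $N\ge1$ and $d_N=d(t\psi_N)$. There is $C>0$ such that for small $r$,
\begin{equation}\label{eq:Estimate}
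C^{-1}r^{(d_N+1)/N}\le r^{n+1-t\tilde\nu}K_{\Omega,t\psi}(p_r)\le Cr^{d_N/N}\log 1/r .
\end{equation}
\end{theorem}

We need some lemmas. The first two are variants of well-known localization arguments (compare \cite{Chen99,Herbort99,GZ2}). Fix a smooth $\chi:{\mathbb R}\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. We write $C_0$ for absolute constants and $C_n$ for constants depending only on $n$.

\begin{lemma}\label{lm:Cutoff}
Let $\varphi$ and $g\le0$ be psh on a bounded pseudoconvex open set $D$, with $e^g$ continuous. Let $T\ge0$, $G=\{g<-T\}$ and $f\in\Hol(G)$. There is $F\in\Hol(D)$ such that
$$
\int_D|F-\chi(g+T)f|^2e^{-\varphi}\le C_0(1+T)\int_{\{-T-3<g<-T\}}|f|^2e^{-\varphi}.
$$
\end{lemma}

\begin{proof}
Assume the right side is finite. Replacing $g$ by $\max\{g,-T-3\}$, we may suppose $g$ continuous. Exhaust $D$ by pseudoconvex open sets $D^j\Subset D$, and take smooth strictly psh $g_j$ on $D^j$ with $|g_j-g|<1/(2j)$. The strictly psh function
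$$
h_j=(1+T)^{-1}\log(1+e^{g_j+T})
$$
satisfies $0\le h_j\le2$. On the support of $\chi'(g_j+T)$ we have $-T-3<g<-T$ and $i\partial g_j\wedge\db g_j\le C_0(1+T)\,i\partial\db h_j$. H\"ormander's estimate \cite{Hormander,Demailly82} gives a solution of $\db u_j=v_j:=f\,\db\chi(g_j+T)$ with
$$
\int_{D^j}|u_j|^2e^{-\varphi-h_j}\le\int_{D^j}|v_j|^2_{i\partial\db h_j}e^{-\varphi-h_j}\le C_0(1+T)\int_{\{-T-3<g<-T\}}|f|^2e^{-\varphi}.
$$
Take a weak limit $u$ of a subsequence and put $F=\chi(g+T)f-u$.
\end{proof}

\begin{lemma}\label{lm:Local}
If in addition $e^{-g}$ is not integrable near $p\in D$, then
$$
K_{D,\varphi}(p)\le K_{G,\varphi}(p)\le C_0(1+T)e^TK_{D,\varphi}(p).
$$
\end{lemma}

\begin{proof}
The first inequality is monotonicity. Given $f\in A^2(G,\varphi)$, apply Lemma \ref{lm:Cutoff} with the weight $\varphi+g$. Then $|F-f|^2e^{-g}$ is integrable near $p$, so $F(p)=f(p)$. Since $g\le0$, we also get $\int_D|F|^2e^{-\varphi}\le C_0(1+T)e^T\int_G|f|^2e^{-\varphi}$.
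\end{proof}

Taking $g=2n\log(|z-p|/\operatorname{diam}D)$, we find for $0<\delta\le\operatorname{diam}D$ that
\begin{equation}\label{eq:Ball}
K_{D\cap B(p,\delta),\varphi}(p)\le C_0(\operatorname{diam}D/\delta)^{3n}K_{D,\varphi}(p).
\end{equation}

We shall also use three known facts. Let $\varphi$ be psh on a bounded pseudoconvex neighborhood $U$ of $0$.
\begin{itemize}
\item[(F1)] There are $f_1,\dots,f_l\in A^2(U,\varphi)$ which generate $\I(\varphi)$ near $0$ and satisfy $K_{U,\varphi}\asymp\sum|f_j|^2$ there (Nadel, Demailly; see \cite[\S\,4]{DK}).
\item[(F2)] $e^\varphi\le CK_{U,\varphi}$ (Ohsawa--Takegoshi \cite{OT}).
\item[(F3)] $K_{U,\varphi}e^{-(1+\theta_0)\varphi}$ is integrable near $0$ for some $\theta_0>0$. This is the strong openness theorem of Guan--Zhou \cite{GZ}, applied to the $f_j$.
\end{itemize}
By (F1), for small $r>0$,
\begin{equation}\label{eq:Order}
K_{U,\varphi}(r,0')\asymp r^{2d(\varphi)},
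\end{equation}
and $e^{-\varphi}$ is integrable near $(r,0')$ if and only if $d(\varphi)<\infty$.

\begin{lemma}\label{lm:Box}
Suppose that $\zeta$ is strongly pseudoconvex. Let $Q$ be a bounded open neighborhood of $(1,0')$ and $Q_r=\{(rz_1,\sqrt r z'):z\in Q\}$. Then $K_{\Omega,t\psi}(p_r)\asymp K_{Q_r,t\psi}(p_r)$ for small $r$.
\end{lemma}

\begin{proof}
All kernels in this proof have weight $t\psi$ and are evaluated at $p_r$. Put $Q_r(a)=\{|z_1-r|<ar,\ |z'|<a\sqrt r\}$. For fixed $a<b$, Lemma \ref{lm:Local} with
$$
g=2n\log\max\{|z_1-r|/(br),\ |z'|/(b\sqrt r)\}
$$
gives $K_{Q_r(a)}\asymp K_{Q_r(b)}$. By monotonicity, all these kernels are comparable with $K_{Q_r}$. For small $a$ we have $Q_r(a)\subset\Omega$, hence $K_\Omega\le CK_{Q_r}$.

The Levi polynomial $P(z)=z_1+O(|z|^2)$ satisfies $\Re P\ge c|z|^2$ on $D=\Omega\cap B_0$, for some $c>0$ and some ball $B_0$ centered at $0$. Therefore
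$$
g=2\log\big|(P-P(p_r))/(P+\overline{P(p_r)})\big|
$$
is negative and psh on $D$, and $e^{-g}$ is not integrable near $p_r$. On $G=\{g<-\log4\}$ we have $|P|\le3|P(p_r)|\le4r$. This gives first $|z|^2\le Cr$ and then $|z_1|\le Cr$. So $G\subset Q_r(b)$ for a fixed $b$. By Lemma \ref{lm:Local} and \eqref{eq:Ball},
$$
K_{Q_r(b)}\le K_G\le CK_D\le C'K_\Omega .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Estimate}]
Put $x=r^{1/(2N)}$ and $E_x=\{|s-x|<x/(4N),\ |w|<1\}$. The map $\pi(s,w)=(s^{2N},s^Nw)$ is injective on $E_x$. It sends $(x,0')$ to $p_r$ and $E_x$ onto $Q_r$, where $Q=\pi(E_1)$. On $E_x$ we have
$$
|\det\pi'|^2=4N^2|s|^{2N(n+1)-2}\asymp r^{n+1}x^{-2},\qquad e^{-t\psi\circ\pi}\asymp r^{-t\tilde\nu}e^{-t\psi_N}.
$$
Lemma \ref{lm:Box} and a change of variables yield
$$
r^{n+1-t\tilde\nu}K_{\Omega,t\psi}(p_r)\asymp x^2K_{E_x,t\psi_N}(x,0').
$$
Fix $R$ so that $\psi_N$ is psh on $U=\{|s|<R,\ |w|<1\}$. The set $E_x$ is a sublevel set of $g=2\log(|s-x|/(2R))$ in $U$, with $e^T\asymp x^{-2}$. By Lemma \ref{lm:Local} and \eqref{eq:Order},
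$$
C^{-1}x^{2d_N}\le K_{E_x,t\psi_N}(x,0')\le Cx^{2d_N-2}\log 1/x .
$$
Since $x^2=r^{1/N}$, this is \eqref{eq:Estimate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Formula}]
If one $d_N$ is infinite, then by \eqref{eq:Estimate} the kernel vanishes at $p_r$ for small $r$, and all $d_N$ are infinite. Otherwise the upper and lower limits of
$$
\log\big(r^{n+1-t\tilde\nu}K_{\Omega,t\psi}(p_r)\big)/\log r
$$
lie in $[d_N/N,(d_N+1)/N]$ for every $N$. Hence both equal $\lim d_N/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Range}]
By Theorem \ref{th:Formula}, $\kappa(t)=0$ if and only if $d_N=0$ for all $N$, that is, every $e^{-t\psi_N}$ is integrable near $0$. Taking $s^N$ as a new variable, this means that every $|s|^{2/N-2}e^{-t\psi_1}$ is integrable near $0$. This proves the first two assertions.

(1) By the maximum principle in $z_1$, as $x\to0$,
$$
\sup_{|s|=x,\,|w|\le x}\psi_N\ \ge\ \sup_{\tilde B_{x^{2N+2}}}\psi-2N\tilde\nu\log x=(2\tilde\nu+o(1))\log x .
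$$
So the Lelong number of $\psi_N$ at $0$ is at most $2\tilde\nu$. By Skoda \cite{Skoda1}, $e^{-\varphi}$ is integrable near any point where the Lelong number of $\varphi$ is less than $2$. Thus $c(\psi_N)\ge1/\tilde\nu$. For $\psi=2a\log|z_2|$ we have $\tilde\nu=a$ and $\tau=1/a$.

(2) We have $\psi_N(0,\cdot)=\psi_1(0,\cdot)$, and $c$ does not increase under restriction to a submanifold \cite[Proposition 2.2]{DK}. This gives the inequality. If $\psi=\log|F|$, write $F(s^2,sw)=s^j(F_0(w)+O(s))$ with $F_0\not\equiv0$. Then $\tilde\nu=j/2$, $\psi_1(0,\cdot)=\log|F_0|$ and $e^{\psi_N}\le|F_0(w)|+C|s|^N$. If $F_0(0)\ne0$, both thresholds are infinite. If $F_0(0)=0$ and $e^{-t\psi_N}$ is integrable near $0$, integration over $|s|^N<|F_0(w)|$ shows that $|F_0|^{2/N-t}$ is integrable near $0$. Hence $c(\psi_N)\le c(\log|F_0|)+2/N$.
\end{proof}

\section{A semialgebraic estimate for jets}

From now on $\partial\Omega$ is $C^\infty$ near $0$. There $\Omega=\{\rho<0\}$, where
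$$
\rho=h(\Im z_1,z')-\Re z_1,\qquad h=O(|z|^2),\qquad|\nabla\rho|\le2 .
$$
Fix an integer $k\ge2$ and put $\e=1/k$. We always take $r$ sufficiently small, and write $p=p_r$. Set
$$
D_j=\{z:|z|<r^\e-jr^2,\ \rho(z)<-jr^2\},\qquad -1\le j\le4 .
$$
Each $D_j$ is pseudoconvex, being the intersection of a ball with a translate of $\Omega$. It contains $B(p,r/2)$, and its diameter and volume are less than $1$. If $z\in D_{j+1}$ then $B(z,r^2/2)\subset D_j$. Hence
\begin{equation}\label{eq:Sup}
\sup_{D_{j+1}}|f|\le C_nr^{-2n}\|f\|_{L^2(D_j)},\qquad f\in\Hol(D_j).
\end{equation}
Let $\tilde\rho$ be the Taylor polynomial of $\rho$ of degree $3k$ at $0$. Then $\rho-\tilde\rho=O(r^3)$ for $|z|<r^\e$. So the semialgebraic family
$$
V_r=\{z:|z|<r^\e,\ \tilde\rho(z)<-r^2/2\}
$$
satisfies $D_1\subset V_r\subset D_0$. The sets $V_r$ need not be pseudoconvex.

For $N\ge1$ consider the finite-dimensional algebras
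$$
J=\C[x_1,\dots,x_n]/(x_1,\dots,x_n)^N,\qquad \A=J\times\C .
$$
Let $Jf\in J$ be the class of the Taylor series of $f(p+x)$, and put $[f]_w=(Jf,f(w))\in\A$. The aim of this section is the following result. What matters is that $L$ does not depend on $N$.

\begin{proposition}\label{pr:Jets}
Let $L=2n(2n+3)+1$. For every $N$ there is a semialgebraic function $q(r,w,\alpha)\ge0$, defined for small $r>0$, $w\in V_r\setminus\{p\}$ and $\alpha\in\A$, such that
\begin{enumerate}
\item $q(r,w,[f]_w)\le r^{-L}\|f\|_{L^2(D_0)}$ for all $f\in\Hol(D_0)$;
\item if $w\in D_4\setminus\{p\}$ and $\alpha\in\A$, there is $f\in\Hol(D_4)$ with $[f]_w=\alpha$ and $\sup_{D_4}|f|\le r^{-L}q(r,w,\alpha)$.
\end{enumerate}
\end{proposition}

We use a quantitative form of Waelbroeck's integral formula (\cite{Waelbroeck}; see also \cite[Ch.\,I, \S\,4]{Bourbaki}). The proof is included to show that the constant does not depend on the algebra.

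\begin{lemma}\label{lm:Calculus}
Let $V\subset D$ be bounded open sets in $\C^n$, with $D$ pseudoconvex. Let $f\mapsto[f]$ be a continuous unital homomorphism from $\Hol(D)$ to a finite-dimensional commutative Banach algebra with $\|1\|=1$. Put $Z_j=[z_j]$ and let $M\ge1$. Suppose that for each $\xi\in\C^n\setminus V$ there are elements $u_j$ with
\begin{equation}\label{eq:Bezout}
\sum_{j=1}^n(\xi_j-Z_j)u_j=1,\qquad\|u_j\|\le M .
\end{equation}
Then $\|[f]\|\le C_nM^{2n}\int_V|f|$ for all $f\in\Hol(D)$.
\end{lemma}

\begin{proof}
Take a locally finite smooth partition of unity $\{\lambda_\iota\}$ on $\C^n$ with $\sum|\nabla\lambda_\iota|\le C_nM$, whose supports have diameter less than $1/(2nM)$. If $\operatorname{supp}\lambda_\iota$ contains a point outside $V$, let $u^\iota$ solve \eqref{eq:Bezout} at that point. Then $e_\iota(\xi)=\sum_j(\xi_j-Z_j)u_j^\iota$ satisfies $\|e_\iota-1\|<1/2$ near $\operatorname{supp}\lambda_\iota$. So it has a holomorphic inverse of norm at most $2$ there. Put $v_j=\sum\lambda_\iota u_j^\iota e_\iota^{-1}$, summed over these $\iota$, and let $\lambda\in C_0^\infty(V)$ be the sum of the other $\lambda_\iota$. Then
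\begin{equation}\label{eq:Smooth}
\sum_j(\xi_j-Z_j)v_j=1-\lambda\ \text{ on }\C^n,\qquad\|\db v_j\|\le C_nM^2\ \text{ on }V .
\end{equation}
After one more patching far from $V$, which preserves \eqref{eq:Smooth}, we may assume that $v_j=\bar\xi_j(|\xi|^2-\sum_l\bar\xi_lZ_l)^{-1}$ for large $|\xi|$.

With $d\xi=d\xi_1\wedge\dots\wedge d\xi_n$, define
$$
\omega=\db v_1\wedge\dots\wedge\db v_n\wedge d\xi,\qquad
\omega_j=(-1)^{j-1}\Big(\bigwedge_{l\ne j}\db v_l\Big)\wedge d\xi .
$$
Commutativity gives $\db v_l\wedge\omega_j=\delta_{jl}\,\omega$. Applying $\db$ to the identity in \eqref{eq:Smooth}, we obtain
\begin{equation}\label{eq:Exact}
(\xi_j-Z_j)\,\omega=-\db\lambda\wedge\omega_j=-d(\lambda\omega_j).
\end{equation}
Multiplying by $v_j$ and summing, we see that $\omega$ vanishes outside $\operatorname{supp}\lambda$.

By Hefer's lemma, $f(\xi)-f(z)=\sum(\xi_j-z_j)h_j(\xi,z)$ with $h_j\in\Hol(D\times D)$. Thus $f(\xi)-[f]=\sum(\xi_j-Z_j)[h_j(\xi,\cdot)]$, where the last factors are holomorphic in $\xi$. By \eqref{eq:Exact} and Stokes' theorem,
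$$
\int f\,\omega=[f]\int\omega .
$$
Also $n\omega=d\sum v_j\omega_j$, so $n\int\omega=\int_{|\xi|=R}\sum v_j\omega_j$ for large $R$. Rescaling this sphere to the unit sphere replaces $Z$ by $Z/R$. As $R\to\infty$ we get the Bochner--Martinelli integral, whence $\int\omega=\pm(2\pi i)^n/n!$. It remains to note that $\|\omega\|\le C_nM^{2n}$ on $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:Jets}]
A Hermitian norm $|\cdot|_H$ on the vector space $\A$ induces the Banach algebra norm $\|\alpha\|_H=\sup\{|\alpha\alpha'|_H:|\alpha'|_H\le1\}$. Call $H$ \emph{admissible} for $(r,w)$ if \eqref{eq:Bezout} is solvable in this norm for every $\xi\notin V_r$, with $Z_j=[z_j]_w$ and $M=r^{-2n-3}$. Define
$$
q(r,w,\alpha)=\sup\{\|\alpha\|_H:H\text{ admissible for }(r,w)\},\qquad\sup\emptyset=0 .
$$
Lemma \ref{lm:Calculus} with $D=D_0$ gives (1). Since $w\ne p$, every $\alpha$ equals $[f]_w$ for a polynomial $f$, so $q$ is finite. The definition of $q$ is a first-order formula in finitely many real variables, including the entries of $H$. By the Tarski--Seidenberg theorem, $q$ is semialgebraic.

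For (2), let $H$ be the quotient norm of the surjection $A^2(D_3,0)\to\A$, $f\mapsto[f]_w$. Then $\|[u]_w\|_H\le\sup_{D_3}|u|$ for $u\in\Hol(D_3)$. We claim that $H$ is admissible. It suffices to solve $\sum(\xi_j-z_j)u_j(z)=1$ holomorphically on $D_3$ with $|u_j|\le M$, for each $\xi\notin V_r$.

If $|\xi|>2$, take $u_j=\bar\xi_j/(|\xi|^2-\sum_l\bar\xi_lz_l)$. If $|\xi|\le2$, then $r^2/2\le|\xi-z|\le3$ on $D_2$, because $\xi\notin D_1$. Skoda's division theorem \cite{Skoda2} (trivial for $n=1$) provides a solution on $D_2$ with
$$
\int_{D_2}|u|^2|\xi-z|^{-2n}\le n\int_{D_2}|\xi-z|^{-2n-2}\le C_nr^{-4}.
$$
By \eqref{eq:Sup}, $|u_j|\le C_nr^{-2n-2}\le M$ on $D_3$. This proves the claim.

As $|1|_H\le1$, we get $|\alpha|_H\le\|\alpha\|_H\le q(r,w,\alpha)$. So $\alpha=[f]_w$ for some $f$ with $\|f\|_{L^2(D_3)}\le q(r,w,\alpha)$, and (2) follows from \eqref{eq:Sup}.
\end{proof}

\section{Proof of Theorem \ref{th:Existence}}

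We keep the notation of \S\,3 and put $\varphi=t\psi$. After subtracting a constant, $\varphi$ is negative and psh on a ball $B_0$ centered at $0$. If $d(\varphi)=\infty$, then for small $r$ the function $e^{-\varphi}$ is not integrable near $p_r$, and $K_{\Omega,\varphi}(p_r)=0$. So assume $d:=d(\varphi)<\infty$. We must show that the limit \eqref{eq:beta} exists and is finite. Below, $c$ and $C$ are positive constants independent of $r$. By \eqref{eq:Order} and \eqref{eq:Ball},
\begin{equation}\label{eq:Start}
K_{D_0,\varphi}(p)\ge cr^{2d},\qquad
K_{\Omega,\varphi}(p)\le K_{D_0,\varphi}(p)\le Cr^{-3n\e}K_{\Omega,\varphi}(p).
\end{equation}

We first check that the sets $D_0,\dots,D_4$ have comparable kernels.

\begin{lemma}\label{lm:Layers}
$K_{D_4,\Phi}(p)\le C_nK_{D_0,\Phi}(p)$ for every psh function $\Phi$ on $D_0$.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance to $\C^n\setminus D_{-1}$. Then $\delta\ge r^2/2$ on $D_0$, $\delta\ge r/4$ on $\overline B(p,r/4)$, and $\delta\le5r^2$ on $D_0\setminus D_4$. The function $v=2\log(r^2/(2\delta))$ is continuous, psh and nonpositive on $D_0$, and $v<\log(r/4)$ on $\overline B(p,r/4)$. Put $g=2n\log|z-p|$ on $B(p,r/4)$, and $g=2n\max\{\log|z-p|,v\}$ elsewhere in $D_0$. Then $g\le0$ is psh and $\{g<-4n\log10\}\subset D_4$. Apply Lemma \ref{lm:Local}.
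\end{proof}

Next we replace $\varphi$ by a truncated weight with analytic singularities. The use of H\"older's inequality to compare a psh function with its Demailly approximants follows \cite{DPS}.

\begin{lemma}\label{lm:Weight}
There are $f_1,\dots,f_l\in\Hol(B_0)$, a rational $b\in(0,1]$ and an integer $A\ge1$ such that for small $r$ the function
$$
\Phi_r=b\log\max\Big\{\sum|f_j|^2,\ r^A\Big\}
$$
satisfies $1\le e^{-\Phi_r}\le r^{-A}$ on $D_0$ and
$$
r^\e K_{D_0,\varphi}(p)\le K_{D_0,\Phi_r}(p)\le r^{-\e}K_{D_0,\varphi}(p).
$$
\end{lemma}

\begin{proof}
Take $\theta_0$ from (F3) for $U=B_0$. Choose an integer $m\ge3$ so large that $\theta=2/(m-2)$ satisfies $6n\theta/\theta_0<\e$, and $4n/m<\e$. Take the $f_j$ from (F1) for the weight $m\varphi$, scaled so that $u=\log\sum|f_j|^2\le0$ near $0$. By (F1) and (F2),
$$
m\varphi\le u+C\ \text{ near }0,\qquad\int_{B_0}e^{u-m\varphi}<\infty .
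$$
Put $a=1/(m-1)$ and $b=1/(m-2)$, and choose $A$ with $(b-a)A>2n+2d+1$. With $T=A\log 1/r$ we have $\Phi_r=b\max\{u,-T\}\ge(1+\theta)\varphi-C$.

For the lower bound, let $f\in A^2(D_0,\varphi)$ have norm $1$. By \eqref{eq:Ball},
$$
|f(z)|^2\le K_{B(z,r^2/2),\varphi}(z)\le Cr^{-6n}K_{B_0,\varphi}(z),\qquad z\in D_1 .
$$
H\"older's inequality and (F3) now give
$$
\int_{D_1}|f|^2e^{-\Phi_r}\le C\int_{D_1}|f|^2e^{-(1+\theta)\varphi}\le C\Big(\int_{D_1}|f|^2e^{-(1+\theta_0)\varphi}\Big)^{\theta/\theta_0}\le Cr^{-6n\theta/\theta_0}.
$$
The lower bound follows from Lemma \ref{lm:Layers}.

For the upper bound, let $f\in A^2(D_0,\Phi_r)$ have norm $1$ and $|f(p)|^2=K_{D_0,\Phi_r}(p)$. By the lower bound and \eqref{eq:Start}, $|f(p)|^2\ge r^{2d+1}$. We have $\int_{\{u<-T\}}|f|^2\le e^{-bT}$. So Lemma \ref{lm:Cutoff}, with $g=u$ and weight $au$, gives $F_1\in\Hol(D_0)$ such that
$$
\int_{D_0}|F_1-\chi(u+T)f|^2e^{-au}\le C(1+T)e^{-(b-a)T}.
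$$
The same bound holds for $\int_{D_0}|F_1|^2$. Since $B(p,r/2)\subset D_0$,
$$
|F_1(p)|^2\le C(1+T)r^{(b-a)A-2n}=o(r^{2d+1}).
$$
Hence $F=f-F_1$ satisfies $|F(p)|\ge|f(p)|/2$. Where $\chi(u+T)\ne1$ we have $u\ge-T-2$, so $au\ge bu\ge\Phi_r-2$. It follows that $\int_{D_0}|F|^2e^{-au}\le C$, and $|F|^2\le Cr^{-4n}$ on $D_1$ by \eqref{eq:Sup}. By H\"older's inequality,
$$
\int_{D_1}|F|^2e^{-\varphi}\le\Big(\int_{D_1}|F|^2e^{-au}\Big)^{1-1/m}\Big(\int_{D_1}|F|^2e^{u-m\varphi}\Big)^{1/m}\le Cr^{-4n/m}.
$$
Lemma \ref{lm:Layers} completes the proof.
\end{proof}

We recall two facts from real geometry.
\begin{itemize}
\item[(G1)] The structure ${\mathbb R}_{\rm an,exp}$, generated by the globally subanalytic sets and the exponential function, is o-minimal \cite{DMM}. In particular, a bounded definable function on $(0,r_0)$ has a limit at $0$.
\item[(G2)] In a globally subanalytic family of subsets of a Euclidean space, the parameters for which the volume is finite form a globally subanalytic set. On this set the volume is a polynomial in globally subanalytic functions and their logarithms \cite{CLR}. It is therefore definable in ${\mathbb R}_{\rm an,exp}$.
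\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:Existence}]
Put $\mu(r)=1/K_{D_0,\Phi_r}(p)$. The mean value inequality and the test function $1$ give
\begin{equation}\label{eq:mu}
cr^{2n}\le\mu(r)\le r^{-A}.
\end{equation}
Choose $N$ with $2N\e>4L+3A+5n$, and let $q$ be given by Proposition \ref{pr:Jets}. For $\sigma\in J$ and $w\in V_r\setminus\{p\}$ set
$$
S(r,\sigma,w)=\{y\in\C:q(r,w,(\sigma,y))\le r^{-L-A}\}.
$$
Let $\Sigma_r$ be the set of $\sigma\in J$ with constant term $1$ such that $S(r,\sigma,w)\ne\emptyset$ for all $w\in V_r\setminus\{p\}$. For $\sigma\in\Sigma_r$ define
$$
Y(r,\sigma,w)=\inf_{y\in S(r,\sigma,w)}|y|,\qquad
I(r,\sigma)=\int_{V_r\setminus\{p\}}Y(r,\sigma,\cdot)^2e^{-\Phi_r},
$$
and put $\mu^*(r)=\inf_{\sigma\in\Sigma_r}I(r,\sigma)$. We claim that
\begin{equation}\label{eq:Compare}
cr^{3n\e}\mu(r)\le\mu^*(r)\le\mu(r).
\end{equation}

Let $f\in\Hol(D_0)$ satisfy $f(p)=1$ and $\int_{D_0}|f|^2e^{-\Phi_r}=\mu(r)$. Then $\|f\|_{L^2(D_0)}\le r^{-A}$. By Proposition \ref{pr:Jets}(1), $f(w)\in S(r,Jf,w)$ for all $w\in V_r\setminus\{p\}$. Thus $Jf\in\Sigma_r$ and $I(r,Jf)\le\mu(r)$, which proves the second inequality.

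For the first inequality, consider on $D_4$ the function
$$
\gamma(z)=\sup\{|f(z)|:f\in\Hol(D_4),\ |f|\le1,\ Jf=0\}.
$$
It is continuous by the Cauchy estimates, and $\gamma=O(|z-p|^N)$ at $p$ by the Schwarz lemma. So $g=(2n/N)\log\gamma\le0$ is psh, and $e^{-g}$ is not integrable near $p$. Let $G=\{\gamma<r^{N\e}\}=\{g<-2n\e\log 1/r\}$. By Lemmas \ref{lm:Local} and \ref{lm:Layers},
\begin{equation}\label{eq:G}
K_{G,\Phi_r}(p)\le Cr^{-3n\e}/\mu(r).
\end{equation}
Now let $\sigma\in\Sigma_r$. For each $w\in D_4\setminus\{p\}$ and $y\in S(r,\sigma,w)$, Proposition \ref{pr:Jets}(2) gives $f_{w,y}\in\Hol(D_4)$ with
$$
Jf_{w,y}=\sigma,\qquad f_{w,y}(w)=y,\qquad|f_{w,y}|\le r^{-2L-A}.
$$
Fix one of these functions and call it $f_*$. Then $f_*(p)=1$. Since $J(f_*-f_{w,y})=0$ for all such $w$ and $y$, we have
$$
|f_*(w)|\le Y(r,\sigma,w)+2r^{-2L-A}\gamma(w),\qquad w\in D_4\setminus\{p\}.
$$
Together with \eqref{eq:G} this gives
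$$
cr^{3n\e}\mu(r)\le\int_G|f_*|^2e^{-\Phi_r}\le2I(r,\sigma)+8r^{2N\e-4L-3A}.
$$
By \eqref{eq:mu} and the choice of $N$, the last term is $o(r^{3n\e}\mu(r))$. It does not depend on $\sigma$, so \eqref{eq:Compare} follows.

The family $\Sigma_r$ and the function $Y$ are semialgebraic. The function $e^{-\Phi_r(w)}$ is globally subanalytic in $(r,w)$, since $b$ is rational and $w$ stays in a compact ball inside $B_0$. Apply (G2) to the region under the graph of $Y^2e^{-\Phi_r}$. It shows that $I$, and hence $\mu^*$, is definable in ${\mathbb R}_{\rm an,exp}$. The function $\log\mu^*(r)/\log r$ is bounded by \eqref{eq:mu} and \eqref{eq:Compare}, so by (G1) it has a finite limit $\beta_\e$. From \eqref{eq:Start}, Lemma \ref{lm:Weight} and \eqref{eq:Compare} we conclude that
$$
\limsup_{r\to0}\left|\frac{\log K_{\Omega,\varphi}(p_r)}{\log 1/r}-\beta_\e\right|\le(6n+1)\e .
$$
Since $\e=1/k$ is arbitrarily small, the upper and lower limits in \eqref{eq:beta} are finite and equal.
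\end{proof}

\begin{remark}
(a) Finite smoothness is not enough, even for $t=0$ and convex domains. Given $k\ge2$, let
$$
h(x)=x^{\ell(x)},\qquad\ell(x)=k+2+\sin\log\log\log 1/x .
$$
As $x\to0$ we have $x^jh^{(j)}/h=\ell(\ell-1)\cdots(\ell-j+1)+o(1)$. So for small $R$ the domain $\Omega=\{z\in\C^2:|z|<R,\ \Re z_1>h(|z_2|)\}$ is convex, and its boundary is $C^k$ near $0$. It contains the bidisc $\{|z_1-r|<r/2,\ h(|z_2|)<r/2\}$. The subset of $\Omega$ where $|z_1-r|<|z_1+r|/2$ lies in $\{|z_1|<3r,\ h(|z_2|)<3r\}$. By Lemma \ref{lm:Local}, $K_{\Omega,0}(p_r)\asymp(r\,h^{-1}(r))^{-2}$. The quotient in \eqref{eq:beta} is then $2+2/\ell(h^{-1}(r))+o(1)$, which has no limit.

(b) It is not enough for $\psi$ to be psh and bounded above on $\Omega$. If $\Omega$ is a ball and $\psi=\log|\sin\log z_1|$, then $K_{\Omega,2\psi}(p_r)=\sin^2(\log r)\,K_{\Omega,0}(p_r)$, and again there is no limit.
\end{remark}

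\end{document}
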